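\documentclass[a4paper,12pt]{amsproc}
\usepackage{amssymb,amsmath}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\I{\mathcal I}
\def\bH{\mathbf H}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\no#1{\medskip\noindent{\bf #1}}
\def\fact#1{\smallskip\noindent(#1)}
\title{Iwahori's Question for Arbitrary Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine all Coxeter groups $W$ of finite rank whose generic Hecke algebra is isomorphic to the group algebra. The answer is an explicit condition on the Coxeter matrix. If it holds, then $H_q\cong\C[W]$ exactly when the finite parabolic subalgebras are semisimple, in particular for every prime power $q$. If it fails and $q$ is transcendental, then $H_q$ is not Morita equivalent to any group algebra.
\end{abstract}
\maketitle

Iwahori [I] asked whether the Hecke algebra of a finite Weyl group is isomorphic to its group algebra. By Tits' deformation theorem the answer is yes for every finite Coxeter group, provided that the Hecke algebra is semisimple [GP, 7.4.6]. For infinite groups both answers occur. It is yes for right-angled groups and $q\ne-1$, by a linear change of generators (see [CKL, 4.2]). It is no for extended affine Weyl groups of irreducible root systems of rank at least 2 and $q\ne1$. This is the theorem of Shoji and Xi [SX], who leave out two orders of $q$ in type $E_8$ and report earlier unpublished work of Casselman. Further results in affine type $A$ are in [X], [Y] and [ABPS]. We know of no earlier criterion that applies to general Coxeter groups. Here we find all Coxeter groups for which Tits' theorem is true, see Theorem 1.2 and Corollary 1.3.

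\section{Hecke algebras of Coxeter groups}

\no{1.1.} Let $(W,S)$ be a Coxeter system with $S$ finite, length function $l$ and Coxeter matrix $(m_{st})$. For $q\in\C^*$ let $H=H_q$ be the $\C$-algebra with basis $T_w$ ($w\in W$) in which $(T_s-q)(T_s+1)=0$ for $s\in S$, and $T_wT_u=T_{wu}$ when lengths add. For $J\subset S$ we have the subgroup $W_J$ and the subalgebra $H(J)$. We call $J$ {\it spherical} if $W_J$ is finite. The words {\it irreducible}, {\it leaf} and {\it chain} (a linear diagram) refer to the usual Coxeter diagram.

All other graph terminology refers to the graph $\Gamma$ on $S$ in which $s\ne t$ are {\it adjacent} when $m_{st}<\infty$. An edge is {\it light} if $m_{st}=2$ and {\it heavy} otherwise. A vertex outside $J$ is {\it complete} to $J$ if it is adjacent to all elements of $J$. A set $D\subset S\setminus J$ {\it dominates} $J$ if every element of $J$ has a neighbour in $D$.

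We call $(W,S)$ {\it flexible} if the following two conditions hold.

\fact{F1} Every clique of $\Gamma$ is spherical.

\fact{F2} If $J$ is an irreducible clique and $D\subset S\setminus J$ is connected and dominates $J$, then some vertex of $D$ is complete to $J$.

\no{Theorem 1.2.} {\it
\fact{a} Assume that $(W,S)$ is flexible. Then $H_q\cong\C[W]$ if and only if $H(J)$ is semisimple for every spherical $J$. In particular $H_q\cong\C[W]$ whenever $q$ is not a root of unity.

\fact{b} Assume that $(W,S)$ is not flexible, and let $q$ be transcendental over a subfield $k$ of $\C$. Then $H_q$ is not Morita equivalent over $\C$ to any algebra $\C\otimes_k\Lambda$ with $\Lambda$ a $k$-algebra. In particular it is not Morita equivalent to a group algebra, and each Morita class contains $H_p$ for only countably many $p$.}

\no{Corollary 1.3.} {\it The generic Hecke algebra of $(W,S)$ over an algebraic closure of $\Q(q)$ is isomorphic to the group algebra of $W$ if and only if $(W,S)$ is flexible.}

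\medskip
{\it Remarks.} (1) Finite and right-angled groups are flexible, and graph products of flexible groups are flexible. Virtually free Coxeter groups are flexible by Lemma 6.1, since they satisfy (F1) and have no induced cycle of length at least 4 [MT]. An infinite group with all $m_{st}$ finite, such as $E_{10}$, is not flexible. For $|J|=2$, condition (F2) says that no heavy edge lies on an induced cycle of length at least 4. The chain with labels $\infty,3,3,\infty$ shows that larger $J$ are needed too.

(2) Part (b) makes no claim for algebraic $q\ne1$. We expect that $H_q\not\cong\C[W]$ for every prime power $q$ when $(W,S)$ is not flexible, but we have not proved this. In particular Theorem 1.2 does not contain the result of [SX] for such $q$.

(3) Part (a) is proved by gluing Tits isomorphisms with partial conjugations. These are analogous to the twists of Coxeter generating sets in [BMMN] and [MM]. For (b) we show that the Kodaira--Spencer class of the family $H_q$ is nonzero, unless $W$ has an irreducible affine parabolic subgroup of rank at least 3. That case is treated by a growth argument.

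\no{1.4.} We shall use the following standard facts.

\fact{a} If $S=S_1\cup S_2$ and no edge joins $S_1\setminus S_2$ to $S_2\setminus S_1$, then $H$ is the free product of $H(S_1)$ and $H(S_2)$ amalgamated over $H(S_1\cap S_2)$. This is clear from the presentations.

\fact{b} We have $H=\bigoplus_dH(J)T_dH(J)$, where $d$ runs over the minimal double coset representatives. The summand for $d$ is isomorphic to $H(J)\otimes_{H(J')}H(J)$, where $J'=J\cap dJd^{-1}$ acts on the second factor through conjugation by $d$. The projection $E_J:H\to H(J)$ is a bimodule map.

\fact{c} If $J$ is spherical and $q$ is not a root of unity, then $H(J)$ is semisimple [GU].

\section{Flexible Coxeter systems}

In this section $(W,S)$ is flexible and $H(J)$ is semisimple for all spherical $J$.

\no{2.1.} The parameters with this property form a cofinite subset of $\C^*$ containing 1. Join 1 to $q$ by a path in this set. For each spherical $J$, following the simple modules along the path gives a bijection between those of $H(J)$ and those of $W_J$. It respects dimensions, restriction multiplicities and outer tensor products. Call an isomorphism $H(J)\to\C[W_J]$ {\it standard} if it induces this bijection. Then we have

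\fact{a} Standard isomorphisms exist, and they are stable under inner automorphisms and tensor products. If $J'\subset J$ and $\psi',\psi$ are standard for $J',J$, then $\psi|_{H(J')}=\Ad(g)\psi'$ for a unit $g$ of $\C[W_J]$.

\no{2.2.} Let $\I$ be the set of irreducible cliques with at least two elements, and let $\I(K)$ consist of those contained in $K$. For $J\in\I$ let $N(J)$ be the union of $J$ and the vertices complete to $J$. A {\it side} of $J$ is a connected component of $S\setminus N(J)$, or the empty set. For a side $D$ let $J_D$ be the set of elements of $J$ with a neighbour in $D$, and put
$$S(J,D)=D\cup J_D\cup(N(J)\setminus J).$$
By (F2) we have $J_D\ne J$.

A {\it position} $\beta$ is a choice of a side $\beta(I)$ for each $I\in\I$. Let $o$ be the position whose sides are all empty. For $L\subset K$, say that $\beta$ {\it faces $L$ in $K$} if $L\subset S(I,\beta(I))$ for all $I\in\I(K)\setminus\I(L)$. For $J\in\I$ define a position $\beta^J$ by
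$$\beta^J(I)=\begin{cases}\emptyset&\text{if }I\subset J,\\ \text{the side of $I$ containing }J\setminus N(I)&\text{if }J\not\subset N(I),\\ \beta(I)&\text{otherwise.}\end{cases}$$

\no{Lemma 2.3.} {\it For all $K\subset S$ and all positions $\beta,\gamma$ there are an isomorphism $\phi_K^\beta:H(K)\to\C[W_K]$ and a unit $u_K(\beta,\gamma)$ of $\C[W_K]$. They depend only on the values of $\beta,\gamma$ on $\I(K)$ and have the following properties.

\fact{a} $\phi_K^\beta=\Ad(u_K(\beta,\gamma))\phi_K^\gamma$ and $u_K(\beta,\gamma)u_K(\gamma,\delta)=u_K(\beta,\delta)$.

\fact{b} If $K$ is spherical, then $\phi_K^\beta$ is standard.

\fact{c} If $\beta$ faces $L$ in $K$, then $\phi_K^\beta$ restricts to $\phi_L^\beta$. If moreover $\gamma=\beta$ on $\I(K)\setminus\I(L)$, then $u_K(\beta,\gamma)=u_L(\beta,\gamma)$.}

\smallskip
Proof. If $\I(K)$ is empty, then $W_K$ is right-angled. We take $\phi_K^\beta(T_s)=\frac{q-1}2+\frac{q+1}2s$ and $u_K=1$. Otherwise we use induction on the largest element $J$ of $\I(K)$, for a fixed total order on $\I$ refining inclusion.

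Put $M=K\cap(N(J)\setminus J)$. By (F1) and the maximality of $J$, the elements of $M$ commute with $J$. For a side $D$ of $J$ put
$$K_D=K\cap S(J,D)=(K\cap D)\cup J_D\cup M.$$
This set does not contain $J$, so the induction hypothesis applies to it. By 1.4(a), $H(K)$ is obtained by amalgamating each $H(K_D)$ with $H(J)\otimes H(M)$ along $H(J_D)\otimes H(M)$. The same holds for $\C[W_K]$.

We claim that $\beta^J$ faces both $M$ and $J_D$ in $K_D$. Let $I\in\I(K_D)$. If $J\subset N(I)$, then $I\subset J\cup M$. So $I$ lies in one of $J_D$ and $M$, and the other lies in $N(I)\setminus I$. If instead there is $j\in J\setminus N(I)$, then all of $J\cup M$ is equal or adjacent to $j$, hence lies in $S(I,\beta^J(I))$. This proves the claim. By (c), $\phi_{K_D}^{\beta^J}$ restricts to $\phi_{J_D}^o\otimes\phi_M^\beta$, and
$$u_{K_D}(\beta^J,\gamma^J)=u_M(\beta,\gamma).\eqno(1)$$

Choose, independently of $K$ and $\beta$, a standard $\psi_J$ and units $g_D\in\C[W_J]$ with $\psi_J|_{H(J_D)}=\Ad(g_D)\phi^o_{J_D}$. Define $\Phi^\beta$ to be $\psi_J\otimes\phi_M^\beta$ on $H(J\cup M)$ and $\Ad(g_D)\phi_{K_D}^{\beta^J}$ on $H(K_D)$. These maps agree on the amalgamated subalgebras. The homomorphism $\Phi^\beta$ has an inverse, given by $\psi_J^{-1}\otimes(\phi_M^\beta)^{-1}$ and the maps $\Ad(\psi_J^{-1}(g_D^{-1}))(\phi_{K_D}^{\beta^J})^{-1}$. By (1), $\Phi^\beta=\Ad(u_M(\beta,\gamma))\Phi^\gamma$. With $D=\beta(J)$ we now set
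$$v^\beta=u_{K_D}(\beta,\beta^J)g_D^{-1},\qquad \phi_K^\beta=\Ad(v^\beta)\Phi^\beta,\qquad u_K(\beta,\gamma)=v^\beta u_M(\beta,\gamma)(v^\gamma)^{-1}.$$
Property (a) is immediate. So is (b), because $K=J\cup M$ when $K$ is spherical.

It remains to prove (c). By construction $\phi_K^\beta$ restricts to $\phi_{K_D}^\beta$ for $D=\beta(J)$. If also $\gamma(J)=D$, then (1) gives $u_K(\beta,\gamma)=u_{K_D}(\beta,\gamma)$. If $J\not\subset L$, then $L\subset K_D$, and (c) follows by induction.

Suppose that $J\subset L$, and let $I\in\I(K)\setminus\I(L)$. Then $I\not\subset J$, and $J\setminus N(I)\subset\beta(I)$ because $J\subset S(I,\beta(I))$. Hence $\beta^J(I)=\beta(I)$, and likewise for $\gamma$. So we may apply (c) to $L\cap K_D\subset K_D$ for every side $D$, and to $L\cap M\subset M$. It shows that each map in the above construction for $K$ restricts to the corresponding map for $L$, and that the units are the same. The lemma is proved.

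\section{Connections and the group algebra $\C[W]$}

In Sections 3--7 the parameter $q$ is transcendental.

\no{3.1.} We write $s$ also for the involution $(2T_s+1-q)/(1+q)$ of $H$, and put $c=4q/(1+q)^2$. Let $e_m(Y)$ be $Y-1$ for $m$ odd and $Y^2-1$ for $m$ even, and put
$$f_m(Y,c)=e_m(Y)\prod_{0<j<m/2}\bigl(Y^2+(2-4c\cos^2(\pi j/m))Y+1\bigr).$$
Then $f_m(Y,1)=Y^m-1$, and $H$ has the presentation
$$s^2=1,\qquad f_{m_{st}}(st,c)=0\quad(m_{st}<\infty).$$
Indeed, these relations hold in all simple modules of a dihedral Hecke algebra, and in rank two they define an algebra of dimension at most $2m$. Presentations of this kind are due to Etingof and Rains [ER].

Now regard $c$ as an indeterminate. Let $R=\C[c]_{(c-1)}$, and let $\bH$ be the $R$-algebra with the above presentation. The products along one chosen reduced word for each $w\in W$ span it, already over $\bar\Q[c]$, by the solution of the word problem as in [ER]. They are linearly independent, since they form a basis of $H_q$. So $\bH$ is free over $R$ and $\bH/(c-1)=\C[W]$.

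\no{3.2.} A {\it connection} on $H$ is an additive map $\partial:H\to H$ satisfying the Leibniz rule, with $\partial\C\subset\C$ and $\partial c=1$. It is determined by $\partial|_\C$ and the elements $x_s=\partial s$. These elements are subject only to the equations
$$sx_s+x_ss=0,\qquad L_{st}(x)=-\frac{\partial f_m}{\partial c}(st,c)\quad(m=m_{st}<\infty).\eqno(*)$$
Here $L_{st}(x)$ is the sum of all terms obtained from $f_m(st,c)$ by replacing one letter $r\in\{s,t\}$ by $x_r$. The equations are linear with coefficients in $\bar\Q(c)$. We obtain the following facts.

\fact{a} The existence of a connection does not depend on the transcendental number $q$. It is equivalent to the solvability of $(*)$ in $\C(c)\otimes_R\bH$.

\fact{b} If $\partial$ is a connection on $H$, then $E_J\partial$ is a connection on $H(J)$.

\fact{c} Let $x$ be a solution in $\C(c)\otimes_R\bH$ with a pole of order $n>0$ at $c=1$. The reduction of $(c-1)^nx$ defines a derivation $\delta$ of $\C[W]$. If $\delta$ lifts to an $R$-linear derivation $\tilde\delta$ of $\bH$, then $x_s-(c-1)^{-n}\tilde\delta(s)$ is a solution with a pole of smaller order. Inner derivations always lift.

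\smallskip
Call a connection {\it locally finite} if every element of $H/[H,H]$ lies in a finite-dimensional $\partial$-stable $\C$-subspace.

\no{Lemma 3.3.} {\it If $q$ is transcendental over $k$ and $H$ is Morita equivalent to $\C\otimes_k\Lambda$, then $H$ has a locally finite connection.}

\smallskip
Proof. Write $H=eAe$, where $A=\C\otimes_kM_n(\Lambda)$ and $e$ is a full idempotent. Choose a $k$-derivation of $\C$ taking $c$ to 1, and let it act on $A$ as $\partial_0$ through the first factor. We have $e(\partial_0e)e=0$. Hence $h\mapsto e(\partial_0h)e$ is a connection on $H$, and it induces $\partial_0$ on $H/[H,H]=A/[A,A]$. This space is spanned by elements killed by $\partial_0$. The lemma is proved.

\no{3.4.} Derivations $\delta$ of $\C[W]$ correspond to 1-cocycles $w\mapsto\delta(w)w^{-1}$ for the conjugation action. So derivations modulo inner ones form the space $\bigoplus_gH^1(W,\C[g^W])$, summed over the conjugacy classes $g^W$. The term for $g=1$ is zero.

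Suppose that $W$ acts properly and cocompactly by isometries on a proper CAT(0) space $X$. Let $M_g$ be the set on which the displacement of $g$ is minimal. It is nonempty, closed and convex, and the centralizer $Z_W(g)$ acts cocompactly on it [BH, II.6], [R]. Let $X_g(r)$ be the set of points at distance greater than $r$ from $M_g$. Call $g$ {\it non-separating} if every $X_g(r)$ is nonempty and connected. Call $g$ {\it almost non-separating} if every $X_g(r)$ has one component, or two components exchanged by $g$. Related conditions for walls are studied in [CP].

\no{Lemma 3.5.} {\it
\fact{a} If $g$ is almost non-separating, then $H^1(W,\C[g^W])=0$.

\fact{b} If $st$ is non-separating for some heavy edge $\{s,t\}$, then the equations $(*)$ with $c=1$ have no solution in $\C[W]$.}

\smallskip
Proof. Map the Cayley graph of $W$ to $X$ by an orbit map. Every path in $X$ stays within a fixed distance of an edge path. Given $x_r\in\C[W]$ with $rx_r+x_rr=0$ for $r\in S$, let $\omega(w,wr)$ be the coefficient of $g$ in $wx_rrw^{-1}$. This is a $Z_W(g)$-invariant 1-cochain, supported on finitely many orbits of edges.

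(a) If $x$ is a derivation, then $\omega=d\varphi$ for a function $\varphi$ on $W$. For large $r$ this function is constant on each component of $X_g(r)$. The homomorphism $z\mapsto\varphi(zw)-\varphi(w)$ from $Z_W(g)$ to $\C$ is therefore bounded, hence zero. So $\varphi$ is $Z_W(g)$-invariant. As $g\in Z_W(g)$, it is constant on $X_g(r)$, and we may take the constant to be 0. Then $y=\sum_{w\in Z_W(g)\backslash W}\varphi(w)w^{-1}gw$ is a finite sum. The $g^W$-component of $x_rr$ is $ryr-y$, as required.

(b) Let $m=m_{st}$ and write $\frac{\partial f_m}{\partial c}(Y,1)=\sum_{0<i<m}\kappa_iY^i$. This is nonzero, and $\kappa_{m-i}=-\kappa_i$. Choose $i$ with $\kappa_i\ne0$. Let $\omega$ be defined by $g=(st)^i$ and a supposed solution $x$.

The parabolic closure of $g$ is $W_{\{s,t\}}$. Consider the relator polygon $w,ws',ws't',\dots$. If $wW_{\{s',t'\}}w^{-1}=W_{\{s,t\}}$, then $ws't'w^{-1}=(st)^\epsilon$ with $\epsilon=\pm1$, by comparing rotation angles. In this case $(*)$ shows that the sum of $\omega$ around the polygon is $-\epsilon\kappa_i$. In all other cases the sum is 0.

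Let $\pi:W\to W_{\{s,t\}}$ be the equivariant retraction that kills the minimal coset representatives. Let $\alpha(w,wr)\in\{0,\pm1\}$ be the displacement of $\pi$ along the $2m$-gon $1,s,st,\dots$. It is nonzero exactly when $wrw^{-1}\in W_{\{s,t\}}$. The sum of $\alpha$ around a relator polygon is $2m\epsilon$ in the first case above. In the other cases it is 0, since the polygon then crosses at most one wall of $W_{\{s,t\}}$, twice. Hence $2m\omega+\kappa_i\alpha$ has sum zero around every loop.

The group $Z_W(g)$ normalizes $W_{\{s,t\}}$, so it preserves the fixed set of that group, which lies in $M_{st}$. Thus $\omega$ vanishes far from $M_{st}$. By hypothesis there is an edge path from some $w$ to $stw$ that stays far from $M_{st}$. Its $m$ translates by powers of $st$ form a loop. On this loop $\omega$ vanishes, while $\alpha$ has sum $mn$ with $n\equiv2\pmod{2m}$. This contradiction proves the lemma.

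\medskip
Combining this with 3.2(c) we get

\no{Corollary 3.6.} {\it Assume that $st$ is non-separating for some heavy edge, and that every derivation of $\C[W]$ lifts to $\bH$. Then $H$ has no connection. The second assumption holds if every $g\ne1$ is almost non-separating.}

\section{Hyperbolic polygons and simplices}

\no{Lemma 4.1.} {\it Let $W$ be generated by the reflections in the faces of a compact hyperbolic simplex of dimension at least 3, or of a compact hyperbolic polygon that is not right-angled. Then $H$ has no connection.}

\smallskip
Proof. Let $X$ be the hyperbolic space. There is a heavy edge $\{s,t\}$, and $st$ is non-separating because its fixed set has codimension 2. In dimension at least 3, the set $M_g$ for $g\ne1$ has codimension at least 2 unless $g$ is a reflection. So Corollary 3.6 applies.

In the plane, rotations, reflections and glide reflections are almost non-separating. It remains to lift the classes in $H^1(W,\C[g^W])$ for a translation $g$. The lifts will be analogues of Goldman's twist flows [G].

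Number the generators cyclically as $s_1,\dots,s_n$. Suppose that $y_i\in\bH$ commutes with $s_i$ and that $\sum y_i=0$. Then there is a derivation of $\bH$ which is $\operatorname{ad}(y_1+\dots+y_i)$ on $s_i$ and $s_{i+1}$. Every derivation of $\C[W]$ has this form, because it is inner on each finite group $\langle s_i,s_{i+1}\rangle$.

For $M=\C[g^W]$ these families $(y_i)$ are the 1-cycles of the complex
$$\bigoplus_iM^{\langle s_i,s_{i+1}\rangle}\to\bigoplus_iM^{\langle s_i\rangle}\to M,$$
and boundaries give inner derivations. This is the chain complex of the dual tessellation with coefficients in $M\otimes\operatorname{sgn}$. Its first homology is $H_1(Z_W(g),\operatorname{sgn})$. Since $\langle g\rangle$ has finite index in $Z_W(g)$, it is spanned by the class of $g$.

Write $g=t_1\cdots t_{2p}$ with $t_j\in S$, and put $g_j=t_{j+1}\cdots t_{2p}t_1\cdots t_j$. The class of $g$ is represented by
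$$y_i=\sum_{j:\,t_j=s_i}(-1)^j(g_{j-1}+g_j).$$
The identities $g_j=t_jg_{j-1}t_j$ and $g_{2p}=g_0$ also hold in $\bH$. So the same formula gives the required lift. The lemma is proved.

\section{Affine parabolic subgroups}

In this section $J\subset S$ is irreducible of affine type, $|J|=n+1\ge3$, and $P=H(J)$.

\no{5.1.} Write $W_J=W_0\ltimes Q$, where $Q$ is the root lattice of a reduced root system $\Sigma$. Let $Q^+$ be the set of dominant elements. Let $J^\perp$ be the set of elements of $S\setminus J$ that commute with $J$, and put $K=J\cup J^\perp$. We recall three facts.

\fact{a} (Bernstein, see [L].) The elements $\theta_\lambda$ ($\lambda\in Q$) span a subalgebra $\C[Q]$ of $P$, over which $P$ is free of rank $|W_0|$. The center is $Z=\C[Q]^{W_0}$, with basis the orbit sums $z_\lambda$ ($\lambda\in Q^+$). Let $P_{\le r}$ be the span of the $T_w$ with $l(w)\le r$. Then $Z_{\le r}=Z\cap P_{\le r}$ is spanned by the $z_\lambda$ with $l(\lambda)\le r$.

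\fact{b} ([K].) Put $\Delta=\prod_{\alpha\in\Sigma}(\theta_\alpha-q)$. Let $t$ be a character of $Q$ with trivial stabilizer in $W_0$. The principal series module of $t$ is reducible if and only if $\Delta(t)=0$.

\fact{c} ([De].) If $wW_Jw^{-1}=W_{J'}$ with $J'\subset S$, then $J'=J$ and $w\in W_K$.

\no{Lemma 5.2.} {\it If $H$ has a locally finite connection, then $P$ has a connection $\partial_J$ such that for each $z\in Z$ the elements $\partial_J^iz$ span a finite-dimensional space.}

\smallskip
Proof. Proper subsets of $J$ are spherical. So 1.4(b),(c) and 5.1(c) give $H=H(K)\oplus M$, with $M$ a projective $P$-bimodule. Choose a Noether normalization $\C[y_1,\dots,y_n]$ of $Z$. Then $P$ is free over it. The central elements $y_i\otimes1-1\otimes y_i$ form a regular sequence on $P\otimes P$ and annihilate the bimodule $P$. Since $n\ge2$, it follows that $HH^0(P,M)=HH^1(P,M)=0$.

Let $\partial$ be the given connection. After subtracting an inner derivation, which acts by zero on $H/[H,H]$, we have $\partial P\subset H(K)$. For $y\in H(J^\perp)$ the $M$-component of $\partial y$ then commutes with $P$, so it is zero. Thus $\partial$ preserves $H(K)=P\otimes H(J^\perp)$. Let $\chi:H(K)\to P$ send the involutions of $J^\perp$ to 1. Its kernel is generated by idempotents, so it equals its square and is $\partial$-stable. Hence $\partial$ induces a connection $\partial_J$ on $P$.

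To control $\partial_J$ we construct a trace on $H$. (The full cocenter of Hecke algebras of Kac--Moody groups is studied in [HS].) For $h\in H(K)$ let $\tr(h)\in\C[Q]$ be the trace of $\chi(h)$ on the right $\C[Q]$-module $P$. If the $W_J$-component of $u\in W_K$ does not involve all of $J$, then $\tr(T_u)\in\C$. This holds because a semisimple algebra is spanned by idempotents and commutators.

For $h\in H$ write $hT_d=\sum_{d'}T_{d'}h_{d'd}$, where $d,d'$ are minimal in their cosets modulo $W_K$ and $h_{d'd}\in H(K)$. We claim that $\tr(h_{dd})\in\C$ for all but finitely many $d$, and for all $d\ne1$ if $h\in H(K)$.

We may take $h=T_w$. Then $h_{dd}$ is a combination of elements $T_u$ with $u\in W_K$ and $du=vd$ for some $v\le w$. The chambers $d$ and $vd$ are the projections of $1$ and $v$ to the residue $dW_K$. So every wall separating $d$ from $du$ separates $1$ from $v$. If the $W_J$-component of $u$ involves all of $J$, it follows that $dW_Jd^{-1}$ is generated by some of the finitely many inversions of $v$. By 5.1(c) this leaves finitely many $d$. If $w\in W_K$, then $dW_Jd^{-1}$ is a parabolic subgroup of $W_K$, and 5.1(c) gives $d=1$. The claim follows.

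So $\Tr(h)=\sum_d\tr(h_{dd})$ is well defined in $\C[Q]/\C$. The matrix of $T_s$ is block diagonal with blocks of size at most 2. Summing block by block gives $\Tr(hT_s)=\Tr(T_sh)$, so $\Tr$ factors through $H/[H,H]$. For $z\in Z$ we have $\Tr(\partial^iz)=|W_0|\,\partial_J^iz$ modulo $\C$. The left sides span a finite-dimensional space. The lemma is proved.

\no{Lemma 5.3.} {\it Such a connection $\partial_J$ preserves every $Z_{\le r}$.}

\smallskip
Proof. We first show that $\partial_J\Delta\in\Delta Z$. Let $\mathfrak a$ be the ideal of $P$ generated by the values of the standard polynomial of degree $2|W_0|-2$. It is $\partial_J$-stable. Hence so are $\mathfrak a\cap Z$ and, in characteristic zero, its minimal primes.

By the Amitsur--Levitzki theorem, the zero set of $\mathfrak a\cap Z$ consists of the central characters of the simple modules of dimension less than $|W_0|$. As $q$ is not a root of unity, the characters with trivial stabilizer are dense in the divisor $\Delta=0$. By 5.1(b), each component of this divisor is therefore a component of the zero set. The ideal $\Delta Z$ is radical, so it is $\partial_J$-stable.

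Order $Q$ by the linear form that equals $l$ on $Q^+$, breaking ties lexicographically. Then $z_\lambda$ has leading exponent $\lambda$, and $\operatorname{gr}Z$ is the finitely generated semigroup algebra $\C[Q^+]$. Suppose that $\partial_J$ raises some leading exponent. Let $\mu>0$ be the largest increase on the $z_\lambda$, for $\lambda$ in a finite generating set of $Q^+$. Then $\partial_J$ induces a nonzero $\C$-linear derivation $v$ of $\C[Q^+]$ of degree $\mu$. The finiteness in Lemma 5.2 forces $v$ to be locally nilpotent.

The leading exponent of $\Delta$ is the sum $2\rho$ of the positive roots, so $e^{2\rho}$ divides $v(e^{2\rho})$. For a locally nilpotent derivation of a domain, this implies that $v$ kills $e^{2\rho}$ and every divisor of a power of it [F, Ch.~1]. Every $e^\lambda$ is such a divisor, because $2\rho$ is strictly dominant. So $v=0$, a contradiction. The lemma is proved.

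\no{Corollary 5.4.} {\it $H$ has no locally finite connection.}

\smallskip
Proof. Otherwise $P$ has a connection with $\partial_JZ_{\le r}\subset P_{\le r}$ for all $r$. These conditions are linear equations in $x$ over $\bar\Q(c)$, and adding an inner derivation does not affect them. Take a solution of them and of $(*)$ over $\C(c)$ whose pole at $c=1$ has minimal order. We let $W_J$ act on Euclidean space. Lemma 3.5(b) shows that the order of the pole is positive. Let $\delta$ be the derivation of $\C[W_J]$ given by 3.2(c).

By comparing dimensions, every central element of $\C[W_J]$ of length at most $r$ lifts to a central element of length at most $r$ over $R$. So $\delta$ does not increase length on $\C[Q]^{W_0}$.

Every element of $W_J$ other than a translation is almost non-separating. Hence the class of $\delta$ lies in $H^1(W_J,\C[Q])=\operatorname{Hom}_{W_0}(Q,\C[Q])$. Up to an inner derivation we have
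$$\delta(e^\lambda)=\sum_\mu\xi_\mu(\lambda)e^{\lambda+\mu},$$
with linear forms $\xi_\mu$ satisfying $\xi_{w\mu}=w\xi_\mu$. In particular $\xi_0=0$. If some $\xi_\mu$ is nonzero, take the largest such $\mu$; it is dominant and nonzero. Take $\lambda\in Q^+$ with $\xi_\mu(\lambda)\ne0$. Then $\delta(z_\lambda)$ has leading exponent $\lambda+\mu$, which is longer than $\lambda$. This is impossible, so $\delta$ is inner. By 3.2(c) this contradicts the minimality of the pole. The corollary is proved.

\section{Some particular cycles in $\Gamma$}

In this section and the next, (F1) holds and (F2) fails. We fix a pair $(J,D)$ violating (F2) with $|J|$ minimal, and we show that $H$ has no connection.

\no{Lemma 6.1.} {\it The set $J$ is a chain. Let $a,b$ be its ends and $I=J\setminus\{a,b\}$. There is an induced cycle $C$ of length at least 4, disjoint from $I$, which contains the edge $\{a,b\}$ and at least four vertices complete to $I$.}

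\smallskip
Proof. The Coxeter diagram of $J$ is a tree with at least two vertices. Let $a,b$ be two leaves. By minimality $D$ contains a vertex $a'$ complete to $J\setminus b$ and a vertex $b'$ complete to $J\setminus a$. Choose them, and a path joining them in $D$, so that the path is as short as possible. We have $a'\ne b'$, since no vertex of $D$ is complete to $J$.

Suppose that a vertex $z\ne b'$ of the path is adjacent to $b$. Then the subpath from $a'$ to $z$ dominates $J\setminus a$. So it contains a vertex complete to $J\setminus a$, against our choice. Likewise only $a'$ is adjacent to $a$. Thus the path together with $a,b$ is an induced cycle $C$, and $a',a,b,b'$ are complete to $I$. The chain from $a$ to $b$ in $J$ also violates (F2), so it is all of $J$. The lemma is proved.

\no{6.2.} By 3.2(b) we may assume that $S=I\cup C$. If $I$ is empty, then $W$ is the group of a hyperbolic polygon, and Lemma 4.1 applies. From now on $I$ is nonempty. Then all edges of $C$ are light, by the minimality of $|J|$.

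For $z\in C$, consider the clique formed by $z$ and its neighbours in $I$. Let $J_z$ be its irreducible component containing $z$. Call $z$ {\it thick} if $J_z=I\cup z$, and {\it thin} if $z$ commutes with $I$. A vertex of $C$ complete to $I$ is thick or thin, and $a,b$ are thick. Let $z,z'$ be consecutive vertices of $C$.

\fact{a} The vertex $z'$ is complete to $J_z$.

\smallskip
Indeed, let $z''$ be the other neighbour of $z$ in $C$. The path $C\setminus\{z,z''\}$ dominates $J_z$, and $|J_z|<|J|$. So the path contains a vertex complete to $J_z$, which can only be $z'$.

\fact{b} Either $J_z$ and $J_{z'}$ are disjoint and commute, or $z,z'$ are thick and $I\cup\{z,z'\}$ is a chain with ends $z,z'$.

\smallskip
Indeed, $J_z\cup J_{z'}$ is a clique by (a). Suppose that it is irreducible, and take the chain in it from $z$ to $z'$. The path $C\setminus\{z,z'\}$ dominates this chain and has no vertex complete to it. By minimality the chain is $I\cup\{z,z'\}$.

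\smallskip
Let $A$ be the maximal arc of thick vertices containing $a$ and $b$; possibly $A=C$. By (a), the vertices of $C\setminus A$ next to $A$ are thin.

\no{Lemma 6.3.} {\it If $|C\setminus A|\ge3$, then $H$ has no connection.}

\smallskip
Proof. We shall transfer a connection $\partial$ on $H$ to the Hecke algebra $B$ of a hyperbolic quadrilateral. By 3.2(a) we may take $q>0$. Let $x,y$ be the two thin vertices next to $A$; they are not adjacent. Cut $A$ at the edge $\{a,b\}$ into arcs $U_a\ni a$ and $U_b\ni b$, where $U_a$ is next to $x$. Let $U=C\setminus(A\cup\{x,y\})$.

\smallskip
{\it Step 1. Exterior powers.} Let $T\subset S$. Let $\alpha_s$ ($s\in T$) be unit vectors in a Euclidean space $V$, with
$$(\alpha_s,\alpha_t)=-\sqrt c\,\cos(\pi/m_{st})\quad\text{for adjacent }s,t.$$
By 3.1, the orthogonal reflections in the $\alpha_s$ make each $\Lambda^jV$ (complexified) an $H(T)$-module. For spherical $T$ this Gram matrix is positive definite, since $0<c<1$. It defines a space $V_T$ with basis $\alpha_s$. The idempotent $p_T\in H(T)$ of the character $s\mapsto1$ acts on $\Lambda V$ as the orthogonal projection to $\Lambda(V_T^\perp)$. Put $p_z=p_{J_z}$ for $z\in C$.

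Let $U'$ be one of $U,U_a,U_b$. We realize $I\cup U'$ in $V_I\oplus\R^2$ as follows. For $z\in U'$ let $\gamma_z\in V_I$ be the projection of $\alpha_z$ to $V_{J_z\setminus z}$, computed in $V_{J_z}$. Choose successively nonzero vectors $\beta_z\in\R^2$ with $|\beta_z|^2=1-|\gamma_z|^2$, and with $(\beta_z,\beta_{z'})=-(\gamma_z,\gamma_{z'})$ for consecutive $z,z'$. This is possible by 6.2(b): either the product is zero, or such vectors exist in $V_{I\cup\{z,z'\}}$. Set $\alpha_z=\gamma_z+\beta_z$.

Let $Y(U')=\Lambda^2(V_I\oplus\R^2)$, and let $v$ span $\Lambda^2\R^2$. Then $v$ is fixed by the involutions of $I$. Also $p_zv=0$ for $z\in U'$, because $\beta_z\in V_{J_z}$.

\smallskip
{\it Step 2. The algebra $B$.} In $V_J$, let $\phi$ be the angle between the projections of $\alpha_a$ and $\alpha_b$ to the plane $E=V_I^\perp$. Put $c'=4\cos^2\phi$. If $G$ is the Gram matrix of $J$, then
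$$c'=4(G^{-1})_{ab}^2\big/(G^{-1})_{aa}(G^{-1})_{bb}.$$
As $J$ is a chain, this is a nonzero element of $\bar\Q(c)$ that vanishes at $c=0$. So $c'$ is transcendental and $\partial c'\ne0$.

Let $B$ be generated by involutions $\bar a,\bar b,\bar y,\bar x$, with $f_3(\bar a\bar b,c')=0$ and with the pairs $(\bar b,\bar y)$, $(\bar y,\bar x)$, $(\bar x,\bar a)$ commuting. By 3.1 this is a Hecke algebra, with transcendental parameter, of the quadrilateral with angles $\pi/3,\pi/2,\pi/2,\pi/2$. Extend the notation by putting $\bar z=\bar a$, $\bar b$, $\bar x$ for $z$ in $U_a$, $U_b$, $U$ respectively.

\smallskip
{\it Step 3. A bimodule.} We construct an $(H,B)$-bimodule $N$, with a decomposition $N=B\oplus B'$ as a right $B$-module, that has the following property.

\fact{$**$} Both summands are stable under $H(I)$ and all $p_z$. On $B$ the involutions of $I$ act trivially, and $p_z$ acts as left multiplication by $(1+\bar z)/2$.

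\smallskip
We first do this on four parts of the diagram. The subalgebra $\langle\bar a,\bar b\rangle$ is semisimple, with simple modules $\Lambda^jE$ for $j=0,1,2$. Write $B=\bigoplus\Lambda^jE\otimes B_j$ and put $N_J=\bigoplus\Lambda^jV_J\otimes B_j$. For an involution $\zeta\in B$ put
$$N(U',\zeta)=(1+\zeta)B\ \oplus\ Y(U')\otimes(1-\zeta)B.$$
Here the involutions of $I\cup U'$ act trivially on the first summand, and $B$ is embedded by means of $v$. Elements of $B$ commuting with $\zeta$ also act on the left. In this way we obtain
\begin{itemize}
\item an $H(I\cup U_a\cup x)$-module $N_a=N(U_a,\bar a)$, with $x$ acting as $\bar x$;
\item an $H(I\cup U_b\cup y)$-module $N_b=N(U_b,\bar b)$, with $y$ acting as $\bar y$;
\item an $H(I\cup U\cup\{x,y\})$-module $N_U=N(U,\bar x)$, with $x,y$ acting as $\bar x,\bar y$.
\end{itemize}
Define $B'$ in each of the four modules by taking orthogonal complements in the exterior powers. Then $(**)$ holds for the vertices involved.

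Modules can be glued in the situation of 1.4(a). Let $S_0=S_1\cap S_2$. Suppose that $N_i$ is an $H(S_i)$-module and that $N_i=N_0\oplus\bar N_i$ over $H(S_0)$. Let $\bar H_i$ be the kernel of $E_{S_0}$ in $H(S_i)$, and form
$$N_0\oplus\bigoplus_{r\ge1}\ \bigoplus_{i_1\ne i_2\ne\dots\ne i_r}\bar H_{i_1}\otimes\dots\otimes\bar H_{i_{r-1}}\otimes\bar N_{i_r},$$
with tensor products over $H(S_0)$. As an $H(S_1)$-module this is the direct sum of $N_1$ and the module induced from the terms with $i_1=2$, and symmetrically for $S_2$. So it is a module over the amalgamated product. Suppose that $N_0$ contains $B$, with the same complement $B'\cap N_0$ on both sides, and that $\bar N_i\subset B'$. Then $(**)$ is preserved, the new $B'$ being the sum of the old ones and the longer terms.

In both $N_a$ and $N_J$, the $H(I\cup a)$-submodule generated by $B$ is
$$(1+\bar a)B\oplus V_{I\cup a}\otimes(1-\bar a)B.$$
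It meets $B'$ in $V_I\otimes(1-\bar a)B$, and its orthogonal complement lies in $B'$. So we can glue $N_a$ to $N_J$. In the same way we glue $N_b$ along $I\cup b$. Finally we glue $N_U$ along $I\cup\{x,y\}$, with $N_0=B$. This gives $N$.

\smallskip
{\it Step 4. Transfer.} For $h\in H$ let $\Phi(h)\in B$ be the $B$-component of $h\cdot1$. By $(**)$ we have $\Phi(p_zh)=\Phi(p_z)\Phi(h)$ and $\Phi(hp_z)=\Phi(h)\Phi(p_z)$.

For consecutive $z,z'$, the idempotents $p_z,p_{z'}$ are self-adjoint in the finite-dimensional $C^*$-algebra $H(J_z\cup J_{z'})$. So they generate a semisimple algebra. On it $\Phi$ is a homomorphism, and $\Phi\partial$ satisfies the Leibniz rule with respect to $\Phi$. The kernel of this homomorphism is generated by an idempotent, so $\Phi\partial$ vanishes on it.

It follows that $\Phi\partial(2p_z-1)$ depends only on $\bar z$. It also follows that the four resulting elements satisfy the differentiated relations of $B$. They define a derivation of $B$ extending $\partial|_\C$. Dividing by $\partial c'$ gives a connection on $B$, contrary to Lemma 4.1. The lemma is proved.

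\section{Cycles of thick vertices}

We keep the notation of 6.2 and assume that $|C\setminus A|\le2$. So all vertices of $C\setminus A$ are thin.

\no{7.1.} Let $x$ be a thin vertex. Grade $H$ by the parity of the number of occurrences of the involution $x$. By 1.4(a), the even part is the Hecke algebra of the system obtained by gluing two copies of $S\setminus x$ along the neighbours of $x$. A connection on $H$ projects to one on the even part. The new system is again the union of $I$ and a cycle, of length $2|C|-4\ge4$, and it has one thin vertex fewer.

After at most two such steps we may assume that $S=I\cup C$, and that for every edge $\{z,z'\}$ of $C$ the set $I\cup\{z,z'\}$ is a spherical chain with ends $z,z'$.

Then $W$ is the colimit of a polygon of finite groups, with face group $W_I$, edge groups $W_{I\cup z}$ and vertex groups $W_{I\cup\{z,z'\}}$. Let $X$ be its development [BH, II.12]. We make the faces regular right-angled polygons, Euclidean if $|C|=4$ and hyperbolic otherwise.

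A vertex group is the symmetry group of a regular polytope $\mathcal P$ of dimension at least 3. The link $\Lambda$ of the vertex is the incidence graph of the vertices and facets of $\mathcal P$, with edges of length $\pi/2$. We call the vertices of $\Lambda$ {\it nodes}. Since $\Lambda$ is simple and bipartite, $X$ is CAT(0). Every edge of $X$ lies in at least three faces, and $W$ acts properly and cocompactly.

\no{Lemma 7.2.} {\it
\fact{a} The graph $\Lambda$ stays connected when a set $N$ of nodes is deleted, in each of two cases. The first is $|N|\le2$. The second is $u\in N\subset\{u,u'\}\cup\operatorname{lk}(u)$, for nodes $u,u'$ of the same type.

\fact{b} Let $w\ne1$ be a symmetry of $\mathcal P$. The nodes not fixed by $w$ span a connected graph, unless $w$ is a reflection. In that case they span at most two components, exchanged by $w$.}

\smallskip
Proof. (a) By duality we may assume that $u$ is a vertex of $\mathcal P$, or in the first case that $N$ contains at most one facet. By Balinski's theorem [Ba], the vertices outside $N$ are connected by edges of $\mathcal P$. Each such edge lies in at least two facets, and is the intersection of the facets containing it. So it lies in a facet outside $N$. Finally, every facet has a vertex outside $N$.

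(b) Represent the facets by their centers. For a nonzero linear form $\xi$, let $\Lambda_\xi$ be spanned by the nodes with $\xi>0$. The vertices with $\xi>0$ are connected by edges of $\mathcal P$. The midpoint of an edge is a positive multiple of the sum of the centers of the facets containing it. The center of a facet is the mean of its vertices. Hence $\Lambda_\xi$ is connected, and it meets $\Lambda_{\xi'}$ for $\xi'$ near $\xi$.

The nodes not fixed by $w$ are those of the $\Lambda_\xi$ with $\xi$ vanishing on the fixed space of $w$. These forms $\xi$ make up a connected set unless $w$ is a reflection, and then there are two rays exchanged by $w$. The lemma is proved.

\no{Lemma 7.3.} {\it Every $g\ne1$ is almost non-separating on $X$. If $\{s,t\}$ is a heavy edge, then $st$ is non-separating.}

\smallskip
Proof. Put $M=M_g$. For $p\in M$ let $L_p$ be the set of directions at $p$ that point into $M$.

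\smallskip
{\it Step 1. The components of $X\setminus M$.} We check two assertions.

\fact{i} At each vertex $p\in M$, the set $\Lambda\setminus L_p$ is connected, or $g$ is a reflection and exchanges its two components.

\fact{ii} Each edge of $X$ meeting $M$ lies in a face whose interior misses $M$.

\smallskip
If $g$ is elliptic, then $M$ is its fixed subcomplex, and $L_p$ is spanned by the fixed nodes. So (i) is Lemma 7.2(b). Assertion (ii) holds because a nontrivial symmetry cannot fix all neighbours of a node.

If $g$ is hyperbolic, then $M$ is a union of parallel axes. Let $\xi_\pm$ be the directions of the axis through $p$. By the flat strip theorem, $L_p$ is either $\{\xi_+,\xi_-\}$ or a union of geodesics of length $\pi$ from $\xi_+$ to $\xi_-$. At a vertex, $L_p$ is therefore one of the following:
\begin{itemize}
\item two points at distance at least $\pi$;
\item the graph spanned by two nodes of the same type and some of their common neighbours;
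\item an arc containing exactly two nodes;
\item a 4-cycle.
\end{itemize}
In each case (i) follows from Lemma 7.2(a). Moreover, every node lies on an edge of $\Lambda$ whose interior misses $L_p$. Indeed, nodes have degree at least 3, and $\operatorname{lk}(u)\not\subset\operatorname{lk}(u')$ for $u\ne u'$. As $M$ is convex, this gives (ii) for edges with an endpoint in $M$. If $M$ meets an edge only in its interior, then the axis through such a point $p$ crosses the edge. In that case $L_p$ lies in two of the faces at the edge, and a third face gives (ii).

Every component of $X\setminus M$ contains a vertex, because $M$ meets each face in a convex set. To a vertex outside $M$ attach its component. To a vertex $p\in M$ attach the components entered in the directions $\Lambda\setminus L_p$. By (ii), adjacent vertices have a component in common. By (i), $X\setminus M$ is therefore connected, or $g$ is a reflection and exchanges its two components.

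\smallskip
{\it Step 2. Passing to $X_g(r)$.} We show that $X_g(r)\subset X\setminus M$ induces a bijection on components. Let $d$ be the distance to $M$. Geodesics in $X$ extend [BH, II.5.10]. An {\it outward ray} through $p\notin M$ is a ray extending the shortest segment from $M$ to $p$. Along it $d$ grows at unit speed. This gives surjectivity.

Let $d(p)=r>0$, and let $\xi$ be the direction from $p$ towards $M$. Since $d$ is convex, a segment leaving $p$ at an angle greater than $\pi/2$ with $\xi$ lies in $X_g(r)$, apart from $p$. We claim that all such segments lie in a single component $\kappa(p)$ of $X_g(r)$.

The set of their directions is connected at a vertex, by Lemma 7.2(a). It is also connected at all other points, except when $p$ is interior to an edge $e$ and $\xi$ is perpendicular to $e$. In that case $d\ge r$ on $e$, and $\sigma\setminus e\subset X_g(r)$ for each face $\sigma\supset e$ other than the one containing $\xi$. Let $v$ be an endpoint of $e$. If $d(v)>r$, these sets are joined through $v$. If $d(v)=r$, all directions from $v$ into $\sigma$ make an angle at least $\pi/2$ with the direction towards $M$. Some make a larger angle, so $\sigma\setminus e$ meets $\kappa(v)$. The claim follows.

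Choose $\eta>0$, smaller than $r$, such that the $2\eta$-ball about $p$ is a cone over the link. Let $p^-$ be the point at distance $\eta$ from $p$ towards $M$. Let $p'$ be within $\epsilon$ of $p$, and let $p''$ lie at distance $\eta$ beyond $p'$ on an outward ray. Then $p''$ is within $\eta+\epsilon$ of $p$, and at distance at least $2\eta-\epsilon$ from $p^-$. For small $\epsilon$ the law of cosines shows that the angle $p^-pp''$ exceeds $\pi/2$. So all outward rays through points near $p$ end in $\kappa(p)$.

The group $Z_W(g)$ is cocompact on the level set $d=r$. Hence there is $\epsilon>0$ such that the component of $X_g(r)$ in which the outward rays end is a well defined, locally constant function on $X_g(r-\epsilon)$. So $X_g(r)\subset X_g(r-\epsilon)$ is injective on components.

Now let two points of $X_g(r_0)$ be joined in $X\setminus M$. Let $r>0$ be the supremum of the $r'\le r_0$ such that they are joined in $X_g(r')$. By the last paragraph they are joined in $X_g(r)$. Since paths are compact, $r=r_0$. The lemma is proved.

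\medskip
By Corollary 3.6, $H$ has no connection in this case either. Together with 6.2 and Lemma 6.3 this gives

\no{Corollary 7.4.} {\it If (F1) holds and (F2) fails, then $H$ has no connection.}

\section*{Proof of Theorem 1.2}

(a) Let $(W,S)$ be flexible. If all $H(J)$ with $J$ spherical are semisimple, then Lemma 2.3 with $K=S$ gives $H_q\cong\C[W]$. By 1.4(c) this applies when $q$ is not a root of unity.

Conversely, suppose that some such $H(J)$ is not semisimple. Being a symmetric algebra, it has infinite global dimension. Now $H$ is free over $H(J)$ and contains it as a bimodule summand, so $H$ has infinite global dimension too. But $\C[W]$ has finite global dimension, since $W$ acts properly on the contractible Davis complex [Da]. So $H_q\not\cong\C[W]$.

(b) By Lemma 3.3 it suffices to show that $H$ has no locally finite connection. If (F1) holds, this follows from Corollary 7.4. If (F1) fails, let $J$ be a minimal non-spherical clique. Then $|J|\ge3$. By Lann\'er's theorem [Da, 6.9], $W_J$ is either irreducible affine or the group of a compact hyperbolic simplex. In the first case we apply Corollary 5.4. In the second we apply Lemma 4.1 and 3.2(b).

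Group algebras are defined over $\Q$, and $H_p$ is defined over $\Q(p)$. So $H_q$ can be Morita equivalent to $H_p$ only if $q$ is algebraic over $\Q(p)$. This gives the remaining statements, and the theorem is proved.

\medskip
For Corollary 1.3, embed the algebraic closure of $\Q(q)$ in $\C$. Both algebras are finitely presented. By the Nullstellensatz, they are isomorphic over $\C$ if and only if they are isomorphic over that algebraic closure. Now apply Theorem 1.2.

\end{document}
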